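\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{copyA}{Theorem~\ref{theo:main}}
\newtheorem*{copyB}{Theorem~\ref{theo:spare}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\0}{\varnothing}
\newcommand{\defeq}{\coloneqq}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On multiple list- and DP-colorings}
\author{Claude}
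\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper coloring stays proper when each color is replaced by $t$ new ones. Erd\H{o}s, Rubin, and Taylor asked whether list-coloring scales in the same way, that is, whether every $(a,b)$-choosable graph is $(at,bt)$-choosable. Dvo\v{r}\'ak, Hu, and Sereni gave counterexamples with $a \geq 4$, $b = 1$, and $t = 2$, leaving open the case $a = 3$. The corresponding question for DP-coloring has also remained open. We answer both in the negative. Our main theorem states that for all integers $k \geq 3$ and $d > b \geq 1$, some $(kb,b)$-DP-colorable graph is not even $(kd,d)$-choosable. In particular, there is a $3$-choosable graph that is not $(6,2)$-choosable. The bound $k \geq 3$ is best possible. The proof exploits a rigidity of bad covers similar to the one that underlies the robustly critical graphs of Bernshteyn, Kaul, Mudrock, and Sharma.
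\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, graphs are finite and have no loops or parallel edges, and $[n] \defeq \set{1,\ldots,n}$. Many coloring problems have a ``multiple'' version, in which each vertex receives a set of $b$ colors and adjacent vertices must receive disjoint sets. For ordinary coloring, such problems can always be scaled up: from a solution that uses $a$ colors in total and $b$ per vertex, we get one that uses $at$ in total and $bt$ per vertex by splitting every color into $t$ shades. This paper is about what happens to that observation when different vertices have different colors available.

The standard model for this situation is \emphd{list-coloring}, due to Vizing \cite{Viz} and to Erd\H{o}s, Rubin, and Taylor \cite{ERT}. Suppose each vertex $v$ of a graph $G$ comes with a set $L(v)$ of colors. An \emphd{$(L,b)$-coloring} of $G$ is a choice of $b$-element subsets $\phi(v) \subseteq L(v)$ such that $\phi(u) \cap \phi(v) = \0$ whenever $uv \in E(G)$. The graph $G$ is \emphd{$(a,b)$-choosable} if it has an $(L,b)$-coloring whenever all the lists have size $a$, and it is \emphd{$a$-choosable} if it is $(a,1)$-choosable. Lists of size $at$ need not arise by splitting colors, so the following question is not trivial.

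\begin{ques}[Erd\H{o}s--Rubin--Taylor \cite{ERT}]\label{ques:ERT}
Is every $(a,b)$-choosable graph $(at,bt)$-choosable for all $t \geq 1$?
\end{ques}

For a long time the evidence favored a positive answer. Tuza and Voigt \cite{TV} proved that every $2$-choosable graph is $(2t,t)$-choosable for all $t$, and a theorem of Alon, Tuza, and Voigt \cite{ATV} implies that every $k$-colorable graph is $(kt,t)$-choosable for infinitely many $t$. Four decades after the question was posed, Dvo\v{r}\'ak, Hu, and Sereni \cite{DHS} found counterexamples.

\begin{thm}[Dvo\v{r}\'ak--Hu--Sereni \cite{DHS}]\label{theo:DHS}
For each $k \geq 4$, some $k$-choosable graph is not $(2k,2)$-choosable.
\end{thm}

They asked whether the same is true for $k = 3$, the one value covered by neither \cite{TV} nor \cite{DHS}.

Question~\ref{ques:ERT} also makes sense for \emphd{DP-coloring}, or \emphd{correspondence coloring}, an extension of list-coloring introduced by Dvo\v{r}\'ak and Postle \cite{DP}. Here each edge has its own rule for which pairs of colors clash. Multiple DP-colorings were first studied by Bernshteyn, Kostochka, and Zhu \cite{BKZ}.

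\begin{defn}[Covers and multiple DP-colorings]
A \emphd{cover} of a graph $G$ is a pair $\mathcal{H} = (L,H)$, where $H$ is a graph whose vertices, called \emphd{colors}, are partitioned into independent sets $L(v)$, $v \in V(G)$. The edges of $H$ between $L(u)$ and $L(v)$ must form a matching, and this matching must be empty unless $uv \in E(G)$. The cover is \emphd{$a$-fold} if every $L(v)$ has size $a$. An \emphd{$(\mathcal{H},b)$-coloring} of $G$ is a choice of $b$-element subsets $\phi(v) \subseteq L(v)$ whose union is independent in $H$. The graph $G$ is \emphd{$(a,b)$-DP-colorable} if it has an $(\mathcal{H},b)$-coloring for every $a$-fold cover $\mathcal{H}$, and \emphd{$a$-DP-colorable} if it is $(a,1)$-DP-colorable.
\end{defn}

A list assignment becomes a cover if we match equal colors along each edge, so every $(a,b)$-DP-colorable graph is $(a,b)$-choosable. The next question was recently recorded as open by Dominik and Mudrock.

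\begin{ques}[{\cite[Question 3]{DM}}]\label{ques:DP}
Is every $(a,b)$-DP-colorable graph $(at,bt)$-DP-colorable for all $t \geq 1$?
\end{ques}

Theorem~\ref{theo:DHS} does not settle this. The proof that its graphs are $k$-choosable distinguishes cases according to whether the lists of certain non-adjacent vertices are equal, and a cover provides no way of comparing such lists.

Our main result answers Question~\ref{ques:DP} and the question of Dvo\v{r}\'ak, Hu, and Sereni at once. It combines the stronger of the two hypotheses with the failure of the weaker of the two conclusions.

\begin{thm}[Scaling up can destroy colorability]\label{theo:main}
For all integers $k \geq 3$ and $d > b \geq 1$, there is a graph that is $(kb,b)$-DP-colorable but not $(kd,d)$-choosable.
\end{thm}

Taking $b = 1$ and $d = 2$ recovers Theorem~\ref{theo:DHS} and extends it to $k = 3$. To our knowledge, the DP-coloring statement is new for every choice of the parameters, and the list-coloring statement is new for $k = 3$ and for $b \geq 2$.

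The assumption $k \geq 3$ cannot be weakened. For $k = 1$, only edgeless graphs are involved. For $k = 2$, the $(2b,b)$-DP-colorable graphs are exactly the forests, whatever the value of $b$ (see Proposition~\ref{prop:forest}). Together with the theorem of Tuza and Voigt, this gives a complete answer to Question~\ref{ques:DP} when $b$ divides $a$, and to Question~\ref{ques:ERT} when $b = 1$.

\begin{cor}[When scaling up is possible]\label{corl:classification}
Let $k$, $b \geq 1$ and $t \geq 2$ be integers.
\begin{enumerate}
\item[(i)] All $(kb,b)$-DP-colorable graphs are $(kbt,bt)$-DP-colorable if and only if $k \leq 2$.
\item[(ii)] All $k$-choosable graphs are $(kt,t)$-choosable if and only if $k \leq 2$.
\end{enumerate}
\end{cor}

One might hope to rescue a positive answer by adding $o(t)$ colors to each list. Our second theorem shows that this fails too.

\begin{thm}[Spare colors do not help]\label{theo:spare}
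For all integers $k \geq 3$, $d \geq 2$, and $0 \leq g \leq d/400$, there is a graph that is $k$-DP-colorable but not $(kd+g,d)$-choosable.
\end{thm}

For $k = 3$, $d = 2$, and $g = 0$, the proof produces an explicit graph on $5956$ vertices. We have not tried to optimize this number or the constant $400$. Erd\H{o}s, Rubin, and Taylor also asked whether $(a,b)$-choosability implies $(c,d)$-choosability when $c/d > a/b$, and Gutner and Tarsi \cite{GT} showed that it does not. Theorem~\ref{theo:spare} gives counterexamples with $(a,b) = (3,1)$ for every $d \geq 400$.

Our approach is related to the work of Bernshteyn, Kaul, Mudrock, and Sharma \cite{BKMS}. They call a $k$-critical graph \emphd{robustly critical} if the only $(k-1)$-fold cover from which it cannot be colored is the one describing ordinary $(k-1)$-coloring. Their proofs rest on a dichotomy. If two compatible colors have a common neighbor in some list, then choosing both costs that list only one color, and the resulting \emph{excess} can be used to complete the coloring. If no such saving is possible, then the cover is rigid. We prove a similar dichotomy for a chain of triangles with many terminals, which can be obtained by splitting a vertex in an iterated Haj\'os sum of copies of $K_4$. (The first two of these sums are $K_4$ and the Moser spindle, both robustly critical by \cite[Proposition 1.9]{BKMS}.) A saving at any one terminal is enough to color the whole chain, so the precolorings of the terminals that fail to extend are exponentially rare, for every cover. Rigidity of this type goes back to the characterizations of degree-choosable graphs \cite{ERT} and their DP-analog \cite{BKP}, and the rigidity of bad list assignments for $C_5$ plays a part in \cite{DHS}.

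The other ingredient is the Pigeonhole Principle. A vertex with a list of size $3b$ can be colored in $\binom{3b}{b}$ ways. We attach chains to one such vertex, the hub, in such a way that the chains can all be colored as long as the hub has \emph{few} options. When the hub has many options, suitable lists block each option with a chain of its own.

Our results do not cover all pairs $(a,b)$. The construction uses cliques that must exhaust their lists, and this requires $b$ to divide $a$.

\begin{prob}
Do Questions~\ref{ques:ERT} and \ref{ques:DP} have negative answers for all $a > 2b$ and $t \geq 2$?
\end{prob}

Our graphs also depend on $d$. For list-coloring, the result of \cite{ATV} quoted above shows that this cannot be avoided, but we know of no such obstacle for DP-coloring.

\begin{prob}
Is there a $k$-DP-colorable graph that is not $(kd,d)$-DP-colorable for any $d \geq 2$?
\end{prob}

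The rest of the paper is arranged as follows. Section~\ref{sec:basics} treats the case $k = 2$, reduces the problem to lists of non-uniform size, and proves the rigidity lemma for chains. Theorem~\ref{theo:main} is proved in \S\ref{sec:main} and Theorem~\ref{theo:spare} in \S\ref{sec:spare}. The proofs of these two theorems use no outside results.

\section{Some basic facts on multiple colorings}\label{sec:basics}

Let $\mathcal{H} = (L,H)$ be a cover of a graph $G$. For $uv \in E(G)$ and $A \subseteq L(u)$, we write $N_v(A)$ for the set of colors in $L(v)$ that have a neighbor in $A$. Since the edges between $L(u)$ and $L(v)$ form a matching, $|N_v(A)| \leq |A|$. Hence, if at most $j$ neighbors of $v$ have received sets of $b$ colors and $|L(v)| \geq (j+1)b$, then $v$ can be given $b$ colors compatible with all of them. We refer to this as coloring $v$ \emphd{greedily}.

We begin with the case $k = 2$. It is essentially contained in \cite{BKZ}, and we include the short proof.

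\begin{pro}\label{prop:forest}
For every $b \geq 1$, a graph is $(2b,b)$-DP-colorable if and only if it is a forest.
\end{pro}
\begin{proof}
The vertices of a forest can be ordered so that each has at most one earlier neighbor, and then colored greedily. For the converse, it suffices to consider a cycle $v_1 \ldots v_n$. Let each list be a copy of $\mathbb{Z}_{2b}$, and match equal elements along the path $v_1 \ldots v_n$. In any coloring, the sets along this path alternate between $A \defeq \phi(v_1)$ and its complement $A^c$. If $n$ is odd, match equal elements on the edge $v_nv_1$ as well, so that $\phi(v_n) = A$ clashes with $\phi(v_1)$. If $n$ is even, match $i \in L(v_n)$ to $i + 1 \in L(v_1)$. A coloring would then satisfy $A^c + 1 = A^c$, which is impossible for a nonempty proper subset of $\mathbb{Z}_{2b}$.
\end{proof}

It will be convenient to let the list sizes vary. Given a function $\ell \colon V(F) \to \mathbb{N}$, we call a graph $F$ \emphd{$(\ell,b)$-DP-colorable} if it has an $(\mathcal{H},b)$-coloring for every cover $\mathcal{H} = (L,H)$ with $|L(v)| \geq \ell(v)$ for all $v$. We define \emphd{$(\ell,b)$-choosable} graphs in the same way. In both definitions it is enough to consider lists of size exactly $\ell(v)$.

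Uniform list sizes can be restored by joining many copies of $F$ to a clique. This device is standard: it appears in the proof that $K_{k,k^k}$ is not $k$-choosable \cite{ERT}, and also in \cite{DHS}.

\begin{lem}\label{lemma:join}
Let $k \geq 3$, $b \geq 1$, $d \geq 1$, and $g \geq 0$ be integers. Suppose that a graph $F$ and a function $f \colon V(F) \to \set{2,3}$ are such that $F$ is $(bf,b)$-DP-colorable but not $(df+g,d)$-choosable. Then some graph $G$ is $(kb,b)$-DP-colorable but not $(kd+g,d)$-choosable.
\end{lem}
\begin{proof}
Start with a clique $U = \set{s_1, \ldots, s_{k-2}}$. Let $\Psi$ be the set of all maps $\psi$ that assign pairwise disjoint $d$-element subsets of $[kd+g]$ to the vertices in $U$. To form $G$, add a copy $F_\psi$ of $F$ for each $\psi \in \Psi$, and join every copy of each vertex $v \in V(F)$ to $s_1$, \ldots, $s_{k - f(v)}$.

Given a $kb$-fold cover of $G$, color $U$ greedily and delete the neighbors of the chosen colors. Each copy of $v$ keeps at least $kb - (k - f(v))b = bf(v)$ colors, so every $F_\psi$ can be colored. Thus $G$ is $(kb,b)$-DP-colorable.

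Now let $L$ be a list assignment with $|L(v)| = df(v) + g$ for which $F$ has no $(L,d)$-coloring. We may assume that $L$ uses no color from $[kd+g]$. Give each vertex in $U$ the list $[kd+g]$, and give the copy of $v$ in $F_\psi$ the list
\[
L(v) \,\cup\, \psi(s_1) \,\cup\, \cdots \,\cup\, \psi(s_{k - f(v)}),
\]
which has size $kd + g$. Any coloring of $G$ from these lists with $d$ colors per vertex would agree with some $\psi \in \Psi$ on $U$. Its restriction to $F_\psi$ would then be an $(L,d)$-coloring of $F$, a contradiction.
\end{proof}

Next we describe the building block of our examples; see Figure~\ref{fig:chain}.

\begin{defn}[Chains]\label{defn:chain}
Let $q \geq 1$, and let $w$, $u_1$, \ldots, $u_q$ be distinct vertices. A \emphd{chain} with \emphd{hub} $w$ and \emphd{terminals} $u_1$, \ldots, $u_q$ consists of $q$ disjoint triangles $x_jy_jz_j$, $j \in [q]$, on new vertices, together with the edges
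\[
y_ju_j \quad \text{and} \quad z_{j-1}x_j \quad \text{for } j \in [q], \qquad \text{and} \qquad z_qw.
\]
Here and below, $z_0 \defeq w$.
\end{defn}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \j in {1,2,3}{
  \draw (3*\j-3,0) -- (3*\j-1.4,0) -- (3*\j-2.2,-1.1) -- cycle;
  \draw (3*\j-2.2,-1.1) -- (3*\j-2.2,-2.1);
  \filldraw (3*\j-3,0) circle (2pt) node[below left] {$x_{\j}$};
  \filldraw (3*\j-1.4,0) circle (2pt) node[below right] {$z_{\j}$};
  \filldraw (3*\j-2.2,-1.1) circle (2pt) node[below right] {$y_{\j}$};
  \filldraw[fill=white] (3*\j-2.2,-2.1) circle (2.5pt) node[right] {$u_{\j}$};
}
\draw (1.6,0) -- (3,0);
\draw (4.6,0) -- (6,0);
\draw (0,0) to[out=60,in=180] (3.8,1.3);
\draw (7.6,0) to[out=120,in=0] (3.8,1.3);
\filldraw[fill=white] (3.8,1.3) circle (2.5pt) node[above] {$w$};
\end{tikzpicture}
\caption{A chain with hub $w$ and three terminals.}\label{fig:chain}
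\end{figure}

Every triangle vertex of a chain has degree $3$, so lists of size $3b$ fall just short of what greedy coloring needs. The next lemma shows that a single saving makes up the difference. Crucially, the condition that produces a saving at one terminal does not involve the colors of the other terminals.

\begin{lem}[Rigidity of chains]\label{lemma:chain}
Let $\mathcal{H} = (L,H)$ be a cover of a chain with hub $w$ and terminals $u_1$, \ldots, $u_q$. Suppose that the lists of $w$ and of all triangle vertices have size $3b$. Then for each $b$-element set $S \subseteq L(w)$, there are sets $B_j \subseteq L(u_j)$, $j \in [q]$, each of size at most $b$, with the following property. If $\phi(w) = S$ and the $b$-element sets $\phi(u_j) \subseteq L(u_j)$ satisfy
\[
\phi(u_i) \cap B_i \,=\, \0 \quad \text{for at least one } i \in [q],
\]
then $\phi$ extends to an $(\mathcal{H},b)$-coloring of the chain.
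\end{lem}
\begin{proof}
Adding edges to $H$ only makes it harder to extend $\phi$. We may therefore assume that the matching is perfect on every edge that is not incident to a terminal. Set $Z_q \defeq N_{z_q}(S)$ and, for $j = q$, $q-1$, \ldots, $1$, define
\[
X_j \defeq N_{x_j}(Z_j), \qquad Y_j \defeq N_{y_j}(Z_j), \qquad B_j \defeq N_{u_j}(Y_j), \qquad Z_{j-1} \defeq N_{z_{j-1}}(X_j) \ \ (\text{if } j \geq 2).
\]
The sets $X_j$, $Y_j$, and $Z_j$ have size $b$, the set $B_j$ has size at most $b$, and
\begin{equation}\label{eq:saving}
N_{z_j}(X_j) \,=\, N_{z_j}(Y_j) \,=\, Z_j.
\end{equation}

Suppose that $\phi(u_i) \cap B_i = \0$. We color the triangles in the order $j = 1$, \ldots, $q$, ensuring that
\begin{equation}\label{eq:invariant}
\phi(z_j) \cap Z_j \,=\, \0 \quad \text{for all } j \geq i.
\end{equation}

If $j < i$, color $x_j$, $y_j$, $z_j$ greedily in this order. When its turn comes, each of these vertices has at most two colored neighbors.

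If $j = i$, set $\phi(y_i) \defeq Y_i$. This is compatible with $\phi(u_i)$ because $\phi(u_i) \cap B_i = \0$. Next, color $x_i$ greedily; its colored neighbors are $z_{i-1}$ and $y_i$. Finally, give $z_i$ any $b$ colors outside the set $Z_i \cup N_{z_i}(\phi(x_i))$, which has size at most $2b$. By \eqref{eq:saving}, these colors are compatible with $\phi(y_i)$ as well as $\phi(x_i)$.

If $j > i$, set $\phi(x_j) \defeq X_j$. This is compatible with $\phi(z_{j-1})$ by \eqref{eq:invariant}, since $N_{z_{j-1}}(X_j) = Z_{j-1}$. Next, color $y_j$ greedily; its colored neighbors are $u_j$ and $x_j$. Finally, give $z_j$ any $b$ colors outside $Z_j \cup N_{z_j}(\phi(y_j))$. By \eqref{eq:saving}, these colors are compatible with $\phi(x_j)$ as well as $\phi(y_j)$.

The only edge not yet considered is $z_qw$. It causes no conflict, because $\phi(z_q)$ avoids $Z_q = N_{z_q}(S)$ by \eqref{eq:invariant}.
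\end{proof}

When $b = 1$, Lemma~\ref{lemma:chain} says that for each color of the hub, at most one precoloring of the terminals fails to extend.

\section{Scaling up can destroy colorability: Proof of Theorem~\ref{theo:main}}\label{sec:main}

Both of our theorems use the following family of graphs.

\begin{defn}[The graphs $F_{r,h}$]\label{defn:F}
Let $r \geq 2$ and $h \geq 1$. The graph $F_{r,h}$ is built from a vertex $w$ in two steps.
\begin{itemize}
\item Add $rh$ disjoint edges $vu$, called \emphd{switches}. In each switch, join $v$ to $w$, and call $u$ the \emphd{output}. Divide the switches into $r$ \emphd{blocks} of size $h$.
\item For each $i \in [r]$, add a chain $C_i$ with hub $w$ whose terminals are the outputs of the $(r-1)h$ switches \emph{outside} the $i$-th block, listed in any order. Different chains use disjoint triangles. We say that $C_i$ is \emphd{attached} to these switches.
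\end{itemize}
Let $f(x) \defeq 2$ if the vertex $x$ belongs to a switch, and $f(x) \defeq 3$ otherwise.
\end{defn}

We first show that $F_{r,h}$ is colorable as long as the hub has fewer than $r$ options.

\begin{lem}\label{lemma:colorable}
Let $b \geq 1$, $P \defeq \binom{3b}{b}$, and $Q \defeq \binom{2b}{b}$. If $r > P$ and $h > PQ \ln r$, then $F_{r,h}$ is $(bf,b)$-DP-colorable.
\end{lem}
\begin{proof}
Let $\mathcal{H} = (L,H)$ be a cover of $F_{r,h}$ with $|L(x)| = bf(x)$ for every vertex $x$. Call a switch $vu$ \emphd{idle} for a $b$-element set $S \subseteq L(w)$ if $N_v(S) = \0$.

\begin{cl}\label{cl:idle}
There is a $b$-element set $S \subseteq L(w)$ such that every chain is attached to at least $h/P$ switches that are idle for $S$.
\end{cl}
\begin{proof}
For each switch $vu$, at most $|L(v)| = 2b$ of the $3b$ colors in $L(w)$ have a neighbor in $L(v)$. Hence every switch is idle for at least one of the $P$ possible sets. It follows that for each $i \in [r]$, there is a set $S_i$ for which at least $h/P$ switches in the $i$-th block are idle. As $r > P$, we have $S_i = S_{i'}$ for some $i \neq i'$. Every chain is attached to all switches in at least one of the blocks $i$ and $i'$, so $S \defeq S_i$ has the required property.
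\end{proof}

Fix such a set $S$ and let $\phi(w) \defeq S$. If a switch $vu$ is not idle for $S$, color $v$ and then $u$ greedily. This is possible because each of them has one colored neighbor and a list of size $2b$. If $vu$ is idle for $S$, let $\phi(u)$ be a uniformly random $b$-element subset of $L(u)$, chosen independently for different switches. Then give $v$ any $b$ colors outside $N_v(\phi(u))$. These are compatible with $S$, since $N_v(S) = \0$. We have now colored everything except the triangles.

\begin{cl}\label{cl:rare}
For each $i \in [r]$, the probability that $\phi$ does not extend to $C_i$ is less than $1/r$.
\end{cl}
\begin{proof}
Let $u_1$, \ldots, $u_q$ be the terminals of $C_i$, and let $B_1$, \ldots, $B_q$ be the sets given by Lemma~\ref{lemma:chain}. They are determined by $\mathcal{H}$ and $S$, so they do not depend on the random choices. Since $|B_j| \leq b$ and $|L(u_j)| = 2b$, at least one $b$-element subset of $L(u_j)$ avoids $B_j$. Thus, if $u_j$ is the output of an idle switch, then $\phi(u_j) \cap B_j = \0$ with probability at least $1/Q$. These events are independent, and there are at least $h/P$ of them by Claim~\ref{cl:idle}. If any one of them occurs, then $\phi$ extends to $C_i$. The probability that none occurs is at most
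\[
\Big(1 - \frac{1}{Q}\Big)^{h/P} \,\leq\, \exp\Big(-\frac{h}{PQ}\Big) \,<\, \frac{1}{r}. \qedhere
\]
\end{proof}

By Claim~\ref{cl:rare} and the union bound, for some outcome of the random choices $\phi$ extends to each of the $r$ chains. No edge joins triangles of different chains, so these extensions together form an $(\mathcal{H},b)$-coloring of $F_{r,h}$.
\end{proof}

In contrast, if the hub has exactly $r$ options, then each of them can be blocked by its own chain.

\begin{lem}\label{lemma:bad}
If $d \geq 1$, $h \geq 1$, and $r = \binom{3d}{d}$, then $F_{r,h}$ is not $(df,d)$-choosable.
\end{lem}
\begin{proof}
Let $D_1$, \ldots, $D_r$ be the $d$-element subsets of $[3d]$, and let $A$ be a set of $3d - 1$ further colors. Set $L(w) \defeq [3d]$. For each switch $vu$ in the $i$-th block, set
\[
L(v) \,=\, L(u) \,\defeq\, [3d] \setminus D_i.
\]
Now fix $i \in [r]$, and name the vertices of the chain $C_i$ as in Definition~\ref{defn:chain}. Choose any color $c_0 \in D_i$. Each terminal $u_j$ belongs to a block $i' \neq i$, so we may choose a color $c_j \in D_i \setminus D_{i'}$. Note that $c_j \in D_i \cap L(u_j)$. For $j \in [q]$, set
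\[
L(x_j) \,=\, L(z_j) \,\defeq\, A \cup \set{c_0} \qquad \text{and} \qquad L(y_j) \,\defeq\, A \cup \set{c_j}.
\]
Doing this for every $i$ defines a list of size $df(x)$ for each vertex $x$.

Suppose that $\phi$ is an $(L,d)$-coloring of $F_{r,h}$. Then $\phi(w) = D_i$ for some $i$, and we consider the chain $C_i$. Let $v_ju_j$ be the switch with output $u_j$. The sets $\phi(v_j)$ and $\phi(u_j)$ partition the common list of $v_j$ and $u_j$, which has size $2d$ and contains $c_j$. Since $v_j$ is adjacent to $w$ and $c_j \in \phi(w)$, we must have $c_j \in \phi(u_j)$. Hence $\phi(y_j) \subseteq A$ for all $j \in [q]$.

We show by induction that $c_0 \in \phi(z_j)$ for $0 \leq j \leq q$. This holds for $z_0 = w$. If $c_0 \in \phi(z_{j-1})$, then $\phi(x_j) \subseteq A$. So $x_j$ and $y_j$ together use $2d$ colors from $A$, and only $d - 1$ colors of $A$ remain for $z_j$. Therefore $c_0 \in \phi(z_j)$. In particular, the adjacent vertices $z_q$ and $w$ both receive $c_0$, a contradiction.
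\end{proof}

\begin{copyA}
For all integers $k \geq 3$ and $d > b \geq 1$, there is a graph that is $(kb,b)$-DP-colorable but not $(kd,d)$-choosable.
\end{copyA}
\begin{proof}
Let $r \defeq \binom{3d}{d}$. Since $d > b$, we have $r > \binom{3d}{b} > \binom{3b}{b}$. By Lemma~\ref{lemma:colorable}, the graph $F_{r,h}$ is $(bf,b)$-DP-colorable when $h$ is large enough. By Lemma~\ref{lemma:bad}, it is not $(df,d)$-choosable. It remains to apply Lemma~\ref{lemma:join} with $g = 0$.
\end{proof}

\section{Spare colors do not help: Proof of Theorem~\ref{theo:spare}}\label{sec:spare}

When $b = 1$ the hub has only three options, so four blocks are enough for Lemma~\ref{lemma:colorable}. We now show that a single graph with four blocks works for every $d \geq 2$. The idea is to let each chain block many individual colors of the hub, too many for the spare colors to compensate.

\begin{lem}\label{lemma:spare}
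For all integers $d \geq 2$ and $0 \leq g \leq d/400$, the graph $F_{4,9}$ is not $(df+g,d)$-choosable.
\end{lem}
\begin{proof}
Either $g = 0$, or $g \geq 1$ and $d \geq 400$. In both cases,
\[
651g + 3 \,\leq\, 2d \qquad \text{and} \qquad 216g + 1 \,\leq\, d.
\]
The first inequality says that $4(217g+1) \leq 2d + 217g + 1$, and the second says that $2d + 217g + 1 \leq 3d + g$. Hence there are disjoint sets $A_1$, $A_2$, $A_3$, $A_4 \subseteq [3d+g]$, each of size at least $217g + 1$, whose union $A$ has size exactly $2d + 217g + 1$. In particular, $|A \setminus A_i| \leq 2d$ for each $i$.

Give the hub and all triangle vertices the list $[3d+g]$. Give both vertices of each switch in the $i$-th block the same list, of size $2d + g$ and containing $A \setminus A_i$. Suppose that $\phi$ is a coloring from these lists with $d$ colors per vertex.

The list of $w$ has $d - 216g - 1$ colors outside $A$, so $|\phi(w) \cap A| \geq 216g + 1$. Therefore, for some $i \in [4]$,
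\[
|\phi(w) \cap A_i| \,\geq\, 54g + 1.
\]
The chain $C_i$ has $27$ triangles and is attached to $27$ switches. Each of these $54$ cliques has a common list that contains $A_i$, and its vertices use all but exactly $g$ colors of that list. Consequently, some color $c \in \phi(w) \cap A_i$ is used on every one of the $54$ cliques.

Name the vertices of $C_i$ as in Definition~\ref{defn:chain}, and let $v_ju_j$ be the switch with output $u_j$. Since $v_j$ is adjacent to $w$, we have $c \notin \phi(v_j)$. Hence $c \in \phi(u_j)$, and so $c \notin \phi(y_j)$, for all $j \in [27]$. If $c \in \phi(z_{j-1})$, then $c \notin \phi(x_j)$ as well, which forces $c \in \phi(z_j)$. Starting from $z_0 = w$, we conclude that $c \in \phi(z_{27})$. This is impossible, because $z_{27}$ is adjacent to $w$.
\end{proof}

\begin{copyB}
For all integers $k \geq 3$, $d \geq 2$, and $0 \leq g \leq d/400$, there is a graph that is $k$-DP-colorable but not $(kd+g,d)$-choosable.
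\end{copyB}
\begin{proof}
For $b = 1$, the parameters in Lemma~\ref{lemma:colorable} are $P = 3$ and $Q = 2$. Since $4 > 3$ and $9 > 6 \ln 4$, the graph $F_{4,9}$ is $(f,1)$-DP-colorable. By Lemma~\ref{lemma:spare}, it is not $(df+g,d)$-choosable. Lemma~\ref{lemma:join} now gives the desired graph.
\end{proof}

The graph $F_{4,9}$ has $1 + 2 \cdot 36 + 4 \cdot 81 = 397$ vertices. For $k = 3$, $d = 2$, and $g = 0$, the construction in Lemma~\ref{lemma:join} uses $\binom{6}{2} = 15$ copies of it and one further vertex. The result is the graph on $5956$ vertices mentioned in \S\ref{sec:intro}, which is $3$-DP-colorable but not $(6,2)$-choosable.

\begin{thebibliography}{BKMS24}

\bibitem[ATV97]{ATV}
N.~Alon, Zs.~Tuza, and M.~Voigt, \emph{Choosability and fractional chromatic numbers}, Discrete Math. \textbf{165/166} (1997), 31--38.

\bibitem[BKMS24]{BKMS}
A.~Bernshteyn, H.~Kaul, J.~A.~Mudrock, and G.~Sharma, \emph{On strongly and robustly critical graphs}, arXiv preprint, 2024.

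\bibitem[BKP17]{BKP}
A.~Bernshteyn, A.~Kostochka, and S.~Pron, \emph{On DP-coloring of graphs and multigraphs}, Sib. Math. J. \textbf{58} (2017), 28--36.

\bibitem[BKZ20]{BKZ}
A.~Bernshteyn, A.~Kostochka, and X.~Zhu, \emph{Fractional DP-colorings of sparse graphs}, J. Graph Theory \textbf{93} (2020), 203--221.

\bibitem[DM26]{DM}
D.~Dominik and J.~A.~Mudrock, \emph{Fractional strict degeneracy of graphs}, arXiv:2604.13212, 2026.

\bibitem[DHS19]{DHS}
Z.~Dvo\v{r}\'ak, X.~Hu, and J.-S.~Sereni, \emph{A $4$-choosable graph that is not $(8:2)$-choosable}, Adv. Comb. (2019), Paper No.~5.

\bibitem[DP18]{DP}
Z.~Dvo\v{r}\'ak and L.~Postle, \emph{Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths $4$ to $8$}, J. Combin. Theory Ser. B \textbf{129} (2018), 38--54.

\bibitem[ERT79]{ERT}
P.~Erd\H{o}s, A.~L.~Rubin, and H.~Taylor, \emph{Choosability in graphs}, Congr. Numer. \textbf{26} (1979), 125--157.

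\bibitem[GT09]{GT}
S.~Gutner and M.~Tarsi, \emph{Some results on $(a:b)$-choosability}, Discrete Math. \textbf{309} (2009), 2260--2270.

\bibitem[TV96]{TV}
Zs.~Tuza and M.~Voigt, \emph{Every $2$-choosable graph is $(2m,m)$-choosable}, J. Graph Theory \textbf{22} (1996), 245--252.

\bibitem[Viz76]{Viz}
V.~G.~Vizing, \emph{Coloring the vertices of a graph in prescribed colors} (in Russian), Diskret. Analiz \textbf{29} (1976), 3--10.

\end{thebibliography}

\end{document}
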